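\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\rd}{\mathrm d}
\newcommand{\Leff}{\Lambda_{\mathrm{eff}}}
\DeclareMathOperator{\Pic}{Pic}
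\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Height zeta functions and a second additive action]{Height zeta functions
of equivariant compactifications of the $ax+b$ group via a second additive action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tanimoto and Tschinkel on Manin's
conjecture for equivariant compactifications of $\bG_a\rtimes\bG_m$, including
the meromorphic continuation of the height zeta function and Peyre's constant.
Their hypotheses force a second action of the additive group. This allows us to
replace spectral theory by Poisson summation in one variable.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Consider a smooth projective variety $X$ over $\bQ$, a dense open subset
$X^\circ$, and the height $\sH\colon X(\bQ)\to\bR_{>0}$ attached to an adelic
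metric on $-K_X$. When $-K_X$ is positive enough and $X^\circ$ is well chosen,
the conjecture of Manin \cite{FMT} predicts that
\begin{equation}\label{eqn:manin}
\sN(\sB):=\#\{g\in X^\circ(\bQ)\mid \sH(g)\le \sB\}\sim c\,\sB\log(\sB)^{r-1},
\qquad \sB\to\infty .
\end{equation}
Here $r$ is the Picard rank and $c$ is the constant of Peyre \cite{Peyre}.

We are concerned with the case where $X^\circ$ is the group
$G=\bG_a\rtimes\bG_m$, with law $(x,a)(y,b)=(x+ay,ab)$, and right translations
extend to $X$. Tanimoto and Tschinkel \cite[Theorem 5.1]{TT} proved the
conjecture, in a strong form which includes the continuation of the height zeta
function, under three hypotheses: the boundary $X\setminus G$ together with the
closure of $\{x=0\}$ has strict normal crossings, $\dv(a)$ is reduced, and $x$
has a pole of order at least two along each pole of $a$. The last two imply that
\begin{equation}\label{eqn:star}
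\ord_D(x)\le 2\ord_D(a)\quad\text{for every pole $D$ of $a$.}\tag{$*$}
\end{equation}

We know of three methods which give \eqref{eqn:manin} for these surfaces:
\begin{itemize}
\item the spectral decomposition of $\sL^2(G(\bQ)\backslash G(\bA))$, followed
by estimates for oscillatory integrals near each boundary stratum \cite{TT};
\item its refinement by Wang \cite{Wang}, who uses cancellation in multiple
Dirichlet series to treat all strictly split compactifications of $G$;
\item equidistribution in boxes of heights, obtained by $\sL^2$-averaging on
unipotent quotients, by which Takloo-Bighash, Tanimoto and Tschinkel
\cite[Parts I and II]{TTT} treat general connected solvable groups.
\end{itemize}
The main theorems of \cite{Wang} and \cite{TTT} cover many more varieties than
we do. They determine the leading term of $\sN(\sB)$, without a power saving.

Here we prove the strong form of the conjecture, with a power saving, assuming
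only \eqref{eqn:star} and that the boundary has strict normal crossings
(Theorem~\ref{theo:main}). The proof rests on one observation. The group $G$
provides the translations $x\mapsto x+ta$, and \eqref{eqn:star} implies that
\emph{the translations $x\mapsto x+ta^2$ extend to $X$ as well}. On the fiber
$a=m/n$, the nonarchimedean part of the height is therefore periodic in $x$, with
period a fixed multiple of $m/n^2$. The archimedean part varies only on the scale
$$
\max(|a|,|a|^2)=\frac{|m|}{n^2}\cdot\max(|m|,|n|).
$$
The ratio of the two scales is, up to a constant, the height of $a$. Thus the
sum over a fiber differs from the corresponding integral by less than any power
of the height of $a$, and trivial bounds suffice to sum the errors. This argument
(Proposition~\ref{prop:error}) replaces the representation theory and the local
analysis in \cite[Sections 3 and 5]{TT}.

The remaining ideas are mostly standard. Deducing periodicity and derivative
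bounds for heights from a group action is the method of Chambert-Loir and
Tschinkel \cite{CT02}. Our main term is that of \cite{TT}, and we compute it as
they do, by Fourier inversion on the torus \cite{BT} and Denef's formula
\cite{Denef}, \cite{CT10}. To continue it we use a resultant identity in place of
the residue calculus of \cite[Section 3]{CT01}. We include proofs of all these
steps. Apart from abelian Fourier analysis, we quote only the basic properties of
Hecke $\sL$-functions, Weil's bound for curves, and Landau's Tauberian theorem.

\section{Geometry}
\label{sect:geom}

Throughout, $X$ is a smooth projective compactification of $G$ over $\bQ$ to
which right translations extend, and the boundary
$X\setminus G=\cup_{\iota\in\cI}D_\iota$ has strict normal crossings. The curves
$D_\iota$ are smooth and irreducible over $\bQ$. Let $F_\iota$ be the field of
constants of $D_\iota$; we do not require that $F_\iota=\bQ$. We identify
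$\bZ^{\cI}$ with the group of divisors supported on the boundary. Let
$\omega=\rd x\wedge\rd a/a^2$ be the left invariant form, and write
$$
\bu=\sum_\iota u_\iota D_\iota:=\dv(a),\qquad
\kappa=\sum_\iota\kappa_\iota D_\iota:=-\dv(\omega).
$$
The sign of $u_\iota$ defines a partition $\cI=\cI_+\sqcup\cI_-\sqcup\cI_0$, with
$\cI_+$ and $\cI_-$ nonempty.

For $W\in\bZ^{\cI}$ put $V_W=H^0(X,\mathcal O(W))\subset\bQ[x,a^{\pm1}]$. Being
connected, $G$ preserves each $D_\iota$. Hence it acts on $V_W$, through the
substitutions $a\mapsto ab$ and $x\mapsto x+ta$. In particular, $V_W$ is stable
under $a\partial_a$ and $a\partial_x$, and it has a basis of functions $P(x)a^k$,
with $P$ a polynomial.

The first three of the following facts are well known, see \cite{HT} and
\cite[Section 1]{TT}.

\begin{prop}\label{prop:picard}
With this notation:
\begin{enumerate}
\item $\Pic(X)=\bZ^{\cI}/\bZ\bu$ has rank $r=\#\cI-1$, and the Artin
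$\sL$-function of $\Pic(X_{\bar\bQ})$ is
$\sL(s)=\zeta(s)^{-1}\prod_\iota\zeta_{F_\iota}(s)$;
\item the $D_\iota$ generate the effective cone $\Leff(X)$;
\item $\kappa_\iota\ge1$ for all $\iota$;
\item the integers $u_\iota$ with $F_\iota=\bQ$ have greatest common divisor $1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Over $\bQ$ and over $\bar\bQ$, the coordinate ring of $G$ is factorial and
its units are the constant multiples of powers of $a$.

(2) If $V_W\ne0$, then repeated application of $a\partial_x$ to a basis vector
shows that $V_W$ contains some $a^j$. Thus $W+j\bu\ge0$.

(3) The vector fields $a\partial_x$ and $a\partial_a$ are regular on $X$ and
tangent to $D_\iota$, so their exterior product $\omega^{-1}$ vanishes along
$D_\iota$.

(4) Extend $a\mapsto(0,a)$ to a morphism $f\colon\bP^1\to X$. Then
$1=\sum_\iota u_\iota\ord_0(f^*D_\iota)$. Only components through the rational
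point $f(0)$ contribute, and these have $F_\iota=\bQ$ because they are smooth.
\end{proof}

From now on we assume \eqref{eqn:star}. It is used only through the next
statement. (For toric surfaces, the action below is one of the root subgroups of
Demazure \cite{Dem}.)

\begin{prop}\label{prop:action}
Every $V_W$ is stable under $a^2\partial_x$ and under the substitutions
$x\mapsto x+ta^2$. These substitutions extend to an action of $\bG_a$ on $X$.
\end{prop}

\begin{proof}
Let $f=P(x)a^k\in V_W$, with $P$ nonconstant. We check that
$a^2\partial_xf=P'(x)a^{k+2}$ satisfies the condition defining $V_W$ along each
$D_\iota$. If $u_\iota\ge0$, this holds because $a\partial_xf\in V_W$ and $a$ has
no pole along $D_\iota$. If $u_\iota<0$, then $x$ has a pole along $D_\iota$, so a
polynomial in $x$ has the order of its leading term. Hence, by \eqref{eqn:star},
$$
\ord_{D_\iota}(a^2\partial_xf)=\ord_{D_\iota}(f)-\ord_{D_\iota}(x)+2u_\iota
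\ge\ord_{D_\iota}(f).
$$
Thus the nilpotent operator $a^2\partial_x$ preserves $V_W$, and so does
$\exp(ta^2\partial_x)$, which is the substitution in question. For $W$ very ample
we obtain a linear action on the ambient projective space. It preserves $G$, and
therefore its closure $X$.
\end{proof}

\section{Height zeta functions}
\label{sect:heights}

Equip each $\mathcal O(D_\iota)$ with a smooth adelic metric: it is smooth at the
real place, locally constant at every prime, and given by an integral model at
almost all primes. Let $\sH_{\iota,v}$ be the reciprocal of the $v$-adic norm of
the canonical section. For $\bs\in\bC^{\cI}$ and $g=(g_v)\in G(\bA)$ put
$$
\sH_v(\bs,g_v)=\prod_\iota\sH_{\iota,v}(g_v)^{s_\iota},\qquad
\sH(\bs,g)=\prod_v\sH_v(\bs,g_v).
$$
The height zeta function is
$$
\sZ(\bs)=\sum_{\gamma\in G(\bQ)}\sH(\bs,\gamma)^{-1}.
$$
The section $\omega^{-1}$ identifies $-K_X$ with $\mathcal O(\kappa)$, so
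$\sH(\kappa,\cdot)$ is an anticanonical height. Every smooth adelic metric on
$-K_X$ arises in this way, as one sees by rescaling the metric on a single
$\mathcal O(D_\iota)$.

Inequalities between vectors are meant coordinatewise. Estimates on a tube domain
are uniform when the real parts of the variables stay in a compact subset of its
base. A holomorphic function on a tube domain is \emph{moderate} if it has
polynomial growth over each such compact set.

\begin{lemm}\label{lemm:height}
There exist an integer $N\ge1$, a constant $C$, and a linear form $\ell$ on
$\bC^{\cI}$ with real coefficients, with the following properties.
\begin{enumerate}
\item For every prime $p$, the function $\sH_p(\bs,\cdot)$ is invariant under
$$
x\mapsto x+ta,\qquad x\mapsto x+ta^2,\qquad a\mapsto ab,
$$
for all $t\in N\bZ_p$ and $b\in\bZ_p^\times\cap(1+N\bZ_p)$.
\item For $\partial\in\{a\partial_x,\,a^2\partial_x,\,a\partial_a\}$, $M\ge1$ and
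$g\in G(\bR)$,
$$
|\partial^M(\sH_\infty(\bs,g)^{-1})|\ll_M(1+\|\bs\|)^M\,|\sH_\infty(\bs,g)|^{-1}.
$$
\item Put $e_v=1$ if $v\mid N\infty$, and $e_v=0$ otherwise. For all $\iota$ and $v$,
$$
\bigl|\log\sH_{\iota,v}(x,a)-\ell(D_\iota)\log\max(1,|x|_v)\bigr|
\le C\bigl(\bigl|\log|a|_v\bigr|+e_v\bigr).
$$
\end{enumerate}
\end{lemm}

\begin{proof}
Write each $D_\iota$ as a difference of two very ample divisors in $\bZ^{\cI}$.
It suffices to study the heights of these finitely many divisors. Let $W$ be one
of them and $f_j=P_j(x)a^{k_j}$, $0\le j\le d$, a basis of $V_W$. Then
$$
\sH_v(W,\cdot)=\phi_v\cdot\|(f_0,\dots,f_d)\|_v,
$$
with the maximum norm at primes and the Euclidean norm at infinity. Here $\phi_v$
is a positive smooth function on $X(\bQ_v)$, equal to $1$ for almost all $v$.

(1) The third substitution multiplies the $f_j$ by units. By
Proposition~\ref{prop:action}, the first two act on $V_W$ by unipotent matrices
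over $\bQ[t]$ with constant term the identity. For suitable $N$ these lie in
$\mathrm{GL}_{d+1}(\bZ_p)$ whenever $t\in N\bZ_p$, and so preserve the norm. Each
$\phi_p\neq1$ is locally constant on the compact space $X(\bQ_p)$, on which all
three groups act. It is thus invariant once $N$ is divisible by a high power of $p$.

(2) The vector field $\partial$ is regular on $X$ and preserves $V_W$. Hence
$$
\partial\log\sH_\infty(W,\cdot)=\partial\log\phi_\infty
+\frac{\sum_jf_j\,\partial f_j}{\sum_jf_j^2}
$$
extends smoothly to the compact manifold $X(\bR)$. It follows that
$\partial^m\log\sH_{\iota,\infty}$ is bounded for each $m\ge1$, and we conclude by
the chain rule.

(3) Dropping the factors $a^{k_j}$ changes the logarithm of the norm by at most
$\max_j|k_j|\cdot\bigl|\log|a|_v\bigr|$. The $P_j$ have no common root, since $V_W$ has no
base point. Therefore
$$
\log\|(P_0(x),\dots,P_d(x))\|_v-\max_j\deg(P_j)\cdot\log\max(1,|x|_v)
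$$
is bounded for every $v$ and is zero for almost all $v$.
\end{proof}

Replacing $N$ by a multiple, we may assume that over $\bZ[1/N]$ the fields
$F_\iota$ are unramified, $X$ has a smooth projective model which defines the
metrics and in which the complement of $G$ has relative strict normal crossings,
and the formulas for $\dv(a)$ and $\dv(\omega)$ remain valid. By (1), and (2) with
$M=1$, there is a compact neighborhood $U$ of the identity in $G(\bA)$ such that
\begin{equation}\label{eqn:stable}
|\sH(\bs,gg')|\asymp|\sH(\bs,g)|,\qquad g\in G(\bA),\ g'\in U.
\end{equation}

Let $\rd x$ and $\rd^\times a$ be the Haar measures on $\bA$ and $\bA^\times$
which give volume $1$ to $\bZ_p$ and $\bZ_p^\times$, and equal $\rd x$ and
$\rd a/|a|$ at infinity. Then $\rd g=\rd x\,\rd^\times a/|a|$ is a left Haar
measure on $G(\bA)$, with components $|\omega|_\infty$ and
$(1-1/p)^{-1}|\omega|_p$. Peyre's measure on $X(\bQ_v)$ is
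$\tau_v=\sH_v(\kappa,\cdot)^{-1}|\omega|_v$, and his Tamagawa number is
$$
\tau(X)=\lim_{s\to1}(s-1)^r\sL(s)\cdot\tau_\infty(X(\bR))
\prod_p\sL_p(1)^{-1}\tau_p(X(\bQ_p)).
$$
(As $X$ is rational over $\bQ$, it satisfies weak approximation and its Brauer
group contributes no further factor.)

Using $\bA^\times=\bQ^\times\times\bR_{>0}\times\widehat\bZ^\times$, we regard a
character $\chi$ of $(\bZ/N\bZ)^\times$ as a character of $\bA^\times$. For
$\bz\in\bC^{\cI}$ and $w\in\bC$ put $\rho_\iota=z_\iota+u_\iota w$ and
$$
\widehat\sH(\bz,w,\chi)=\int_{G(\bA)}\frac{\chi(a)|a|^w}{\sH(\kappa+\bz,g)}\,\rd g,
\qquad
\sF(\bz,w)=\prod_\iota\rho_\iota\cdot\sum_\chi\widehat\sH(\bz,w,\chi).
$$

\begin{prop}\label{prop:integral}
These integrals converge absolutely if all $\Re(\rho_\iota)>0$. The function $\sF$
extends holomorphically to the tube where all $\Re(\rho_\iota)>-1/4$. There, for
every $M$,
$$
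\sF(\bz,w)\ll_M(1+\|\bz\|)^{O_M(1)}(1+|w|)^{-M}.
$$
Moreover, $\sF(0,0)=\tau(X)>0$.
\end{prop}

\begin{proof}
The local factor $\widehat\sH_v$ is the integral of
$\sH_v(\bz,\cdot)^{-1}\chi_v(a)|a|_v^w$ against $\tau_v$, multiplied by
$(1-1/p)^{-1}$ if $v=p$. Near a point of $X(\bQ_v)$, the equations $y_\iota$ of the
components through that point are part of a system of coordinates, and the
integrand has size $\asymp\prod|y_\iota|_v^{\Re(\rho_\iota)}$. So each
$\widehat\sH_v$ is holomorphic and $O(1)$ on our tube.

For $p\nmid N$ put $T_\iota=\chi_p(p)^{u_\iota}p^{-1-\rho_\iota}$, so that
$|T_\iota|\le p^{-3/4}$. Take a point of $X(\bF_p)$ and let $I\subset\cI$ index the
components through it. Its residue disc is $(p\bZ_p)^2$ with the usual measure. On
this disc $\sH_p(\bz,\cdot)^{-1}=\prod_{\iota\in I}|y_\iota|_p^{z_\iota}$, and $a$
is a unit times $\prod_{\iota\in I}y_\iota^{u_\iota}$. Summing geometric series, we
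find that the disc contributes
$$
\frac1{p(p-1)}\prod_{\iota\in I}\frac{(p-1)T_\iota}{1-T_\iota}
$$
to $\widehat\sH_p$. There are $p(p-1)$ points with $I=\emptyset$ and $O(1)$ points
with $\#I=2$. By Weil's bound there are $\nu_\iota(p)p+O(\sqrt p)$ points with
$I=\{\iota\}$, where $\nu_\iota(p)$ is the number of primes of degree one of
$F_\iota$ above $p$. Thus
$$
\widehat\sH_p=1+\sum_\iota\nu_\iota(p)T_\iota+O(p^{-5/4}).
$$
With $\chi=1$ and real $\bz,w$, this gives absolute convergence. In general,
comparison of Euler factors gives
$$
\widehat\sH(\bz,w,\chi)=\widehat\sH_\infty(\bz,w,\chi)\cdot E(\bz,w,\chi)\cdot
\prod_\iota\sL(1+\rho_\iota,\chi^{u_\iota}\circ\mathrm{Nm}_{F_\iota/\bQ}),
$$
where $E=\prod_p(1+O(p^{-5/4}))$ is holomorphic and $O(1)$ on the tube. For a Hecke
character $\eta$ of finite order, $(s-1)\sL(s,\eta)$ is entire and moderate, and it
vanishes at $s=1$ exactly when $\eta\ne1$. This continues $\sF$.

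The function $\chi_\infty(a)|a|^{w-1}$ is an eigenfunction of $a\partial_a$ with
eigenvalue $w-1$. Integration by parts and Lemma~\ref{lemm:height}(2) give
$\widehat\sH_\infty\ll_M(1+\|\bz\|)^M(1+|w|)^{-M}$ for all $M$; there are no
boundary terms, since all derivatives of the integrand are integrable. The bound on
$\sF$ follows.

Finally, if $\chi\ne1$, then Proposition~\ref{prop:picard}(4) provides a $\iota$
with $F_\iota=\bQ$ and $\chi^{u_\iota}\ne1$. So only $\chi=1$ contributes to
$\sF(0,0)$. By Proposition~\ref{prop:picard}(1), its contribution is the product
defining $\tau(X)$, which converges absolutely and has positive factors.
\end{proof}

If $U$ is small, its translates $\gamma U$, $\gamma\in G(\bQ)$, are disjoint and
have equal volumes. By \eqref{eqn:stable} and Proposition~\ref{prop:integral},
$\sZ(\bs)$ therefore converges absolutely and locally uniformly for
$\Re(\bs)>\kappa$. Write $h(m/n)=\max(|m|,|n|)$ for coprime integers $m,n$. By
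Lemma~\ref{lemm:height}(3), the terms of $\sZ(\bs)$ with $a=1$ have size
$\asymp h(x)^{-\Re\ell(\bs)}$. Since $\sum_{x\in\bQ}h(x)^{-2}$ diverges, we obtain
\begin{equation}\label{eqn:ell}
\Re\ell(\bs)>2\quad\text{whenever}\quad\Re(\bs)>\kappa.
\end{equation}

\section{Harmonic analysis}
\label{sect:harm}

In this section we study the function obtained from $\sZ$ by replacing the sum over
each fiber by an integral:
$$
\sZ_0(\bs)=\sum_{a\in\bQ^\times}\int_{\bA}\sH(\bs,(x,a))^{-1}\,\rd x .
$$
By Proposition~\ref{prop:picard}, the dual of the effective cone is
$\Leff(X)^*=\bR_{\ge0}^{\cI}\cap\bu^\perp$. Put
$$
\cX(\bz)=\int_{\Leff(X)^*}e^{-\langle\bz,\by\rangle}\rd\by,\qquad
Q(\bz)=\prod_{\iota\in\cI_0}z_\iota\prod_{i\in\cI_+,\,j\in\cI_-}(u_iz_j-u_jz_i),
$$
where $\rd\by$ gives covolume $1$ to $\Pic(X)^*=\bZ^{\cI}\cap\bu^\perp$. The linear
factors of $Q$ span the extremal rays of $\Leff(X)^*$; that is, they are the
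equations of the facets of $\Leff(X)$.

\begin{theo}\label{theo:constant}
The series $\sZ_0(\kappa+\bz)$ converges absolutely for $\Re(\bz)>0$. For some
$\delta>0$, the product $Q(\bz)\sZ_0(\kappa+\bz)$ extends to a moderate function on
the tube where all $\Re(z_\iota)>-\delta$. For $\lambda\in\bR_{>0}^{\cI}$,
$$
\lim_{\epsilon\to0^+}\epsilon^r\,\sZ_0(\kappa+\epsilon\lambda)=\tau(X)\cX(\lambda).
$$
\end{theo}

\begin{proof}
\emph{Step 1: Fourier inversion.} For $\Re(\bz)>0$ and $b\in\bA^\times/\bQ^\times$ let
$$
\Phi(b)=|b|^{-1}\sum_{a\in\bQ^\times}\int_{\bA}\sH(\kappa+\bz,(x,ab))^{-1}\,\rd x.
$$
By Proposition~\ref{prop:integral} and Fubini's theorem, this converges absolutely
for almost all $b$, and $\Phi$ is integrable. By \eqref{eqn:stable} and dominated
convergence, it converges absolutely for all $b$, and $\Phi$ is continuous. By
Lemma~\ref{lemm:height}(1), $\Phi$ is a function on
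$\bR_{>0}\times(\bZ/N\bZ)^\times$. Its Fourier transform is
$\widehat\sH(\bz,it,\chi)$. The sum of these over $\chi$ is integrable in $t$, so
inversion at $b=1$ yields
\begin{equation}\label{eqn:mellin}
\sZ_0(\kappa+\bz)=\frac1{2\pi i}\int_{\Re(w)=0}
\frac{\sF(\bz,w)}{\prod_\iota(z_\iota+u_\iota w)}\,\rd w .
\end{equation}

\emph{Step 2: continuation.} Let $A_\pm=\prod_{\iota\in\cI_\pm}(z_\iota+u_\iota w)$.
Up to sign, the resultant of $A_+$ and $A_-$ with respect to $w$ is the second
product in the definition of $Q$. It lies in the ideal $(A_+,A_-)$, so there are
$B_\pm\in\bZ[\bz,w]$ with
$$
\frac{Q(\bz)}{\prod_\iota(z_\iota+u_\iota w)}=\frac{B_+}{A_+}+\frac{B_-}{A_-}.
$$
For $\Re(\bz)>0$, the zeros of $A_+$ lie to the left of the contour in
\eqref{eqn:mellin} and those of $A_-$ lie to the right. Choose $\delta>0$ with
$\delta(1+\max|u_\iota|)\le1/4$, and for each of the two terms move the contour away
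from its poles:
$$
Q(\bz)\sZ_0(\kappa+\bz)=\sum_\pm\frac1{2\pi i}\int_{\Re(w)=\pm\delta}
\sF(\bz,w)\,\frac{B_\pm}{A_\pm}\,\rd w .
$$
Suppose now only that all $\Re(z_\iota)>-\delta$. On the line $\Re(w)=\pm\delta$,
the factors of $A_\pm$ still have positive real parts, and all
$\Re(\rho_\iota)>-1/4$. By Proposition~\ref{prop:integral}, the right side is
moderate on this tube.

\emph{Step 3: the constant.} Put $\bz=\epsilon\lambda$ and $w=i\epsilon t$ in
\eqref{eqn:mellin}. At least two $u_\iota$ are nonzero, so dominated convergence gives
$$
\lim_{\epsilon\to0^+}\epsilon^r\,\sZ_0(\kappa+\epsilon\lambda)
=\tau(X)\cdot\frac1{2\pi}\int_{\bR}\frac{\rd t}{\prod_\iota(\lambda_\iota+iu_\iota t)}.
$$
For $c\in\bR$ let $\theta(c)$ be the integral of $e^{-\langle\lambda,\by\rangle}$ over
$\{\by\ge0,\ \langle\bu,\by\rangle=c\}$, with respect to the translate of $\rd\by$.
This is continuous in $c$, since $\bu^\perp$ is not a coordinate hyperplane. As $\bu$
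is primitive, $\rd\by\,\rd c$ is the standard measure on $\bR^{\cI}$, whence
$\int\theta(c)e^{-itc}\rd c=\prod_\iota(\lambda_\iota+iu_\iota t)^{-1}$. By Fourier
inversion, the limit equals $\tau(X)\theta(0)=\tau(X)\cX(\lambda)$.
\end{proof}

\section{The projective plane}
\label{sect:plane}

Before comparing $\sZ$ with $\sZ_0$ in general, we illustrate the argument on the
example of \cite[Section 4]{TT}. Nothing here is needed later.

Embed $G$ in $\bP^2$ by $(x,a)\mapsto(a:x/a:1)$. If $a=m/n$ in lowest terms and
$x=(m/n^2)y$, the image is $(m:y:n)$. Its height with respect to $\mathcal O(1)$ is
$$
\sqrt{m^2+n^2+y^2}\cdot\prod_p\max(1,|y|_p).
$$
The two additive actions are $y\mapsto y+tn$ and $y\mapsto y+tm$. The first, which
comes from $G$, explains only why the product over primes has period $n$. The two
together explain why it has period $1$. When we sum the $(-s)$-th power of the height
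over $y\in\bQ$ by the Poisson formula, only integral frequencies $k$ occur. The term
with $k\ne0$ is
$$
\frac1{\zeta(s)}\sum_{d\mid k}d^{1-s}\cdot
\int_{\bR}\frac{e^{-2\pi iky}\,\rd y}{(m^2+n^2+y^2)^{s/2}},
$$
and it decays exponentially in $|k|\sqrt{m^2+n^2}$. This is the classical expansion of
an Epstein zeta function, as in \cite{SC}. Proposition~\ref{prop:action} makes the
same argument available on every $X$ satisfying \eqref{eqn:star}.

\section{The general case}
\label{sect:general}

The following statement contains \cite[Theorem 5.1]{TT}.

\begin{theo}\label{theo:main}
Let $X$ be a smooth projective compactification of $G$ over $\bQ$ to which right
translations extend. Suppose that its boundary has strict normal crossings and that
\eqref{eqn:star} holds. Then $X$ satisfies Manin's conjecture. More precisely, for any
smooth adelic metrics there is a $\delta>0$ such that:
\begin{enumerate}
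\item $\sZ(\kappa+\bz)$ converges absolutely for $\Re(\bz)>0$, and
$Q(\bz)\sZ(\kappa+\bz)$ extends to a moderate function on the tube where all
$\Re(z_\iota)>-\delta$;
\item $\lim_{\epsilon\to0^+}\epsilon^r\sZ(\kappa+\epsilon\lambda)=\tau(X)\cX(\lambda)$
for all $\lambda\in\bR_{>0}^{\cI}$;
\item $(s-1)^r\sZ(s\kappa)$ extends to a moderate function on $\Re(s)>1-\delta$, with
value $\tau(X)\cX(\kappa)>0$ at $s=1$;
\item the number of $\gamma\in G(\bQ)$ with $\sH(\kappa,\gamma)\le\sB$ is
$$
\sN(\sB)=\sB\,P(\log\sB)+O(\sB^{1-\delta}),
$$
where $P$ is a polynomial of degree $r-1$ whose leading coefficient is Peyre's constant
$\tau(X)\cX(\kappa)/(r-1)!$.
\end{enumerate}
\end{theo}

It remains to control the difference $\sZ_1=\sZ-\sZ_0$.

\begin{prop}\label{prop:error}
The function $\sZ_1(\bs)$ extends to a moderate function on the half-space
$\Re\ell(\bs)>1$.
\end{prop}

\begin{proof}
Let $\psi=\prod_v\psi_v$ be the standard character of $\bA/\bQ$; thus $\psi_p$ has
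kernel $\bZ_p$ and $\psi_\infty(x)=e^{-2\pi ix}$. For $a,\xi\in\bQ^\times$ put
$$
c_v(\bs,a,\xi)=\int_{\bQ_v}\sH_v(\bs,(x,a))^{-1}\psi_v(\xi x)\,\rd x .
$$
Let $\Re(\bs)$ range over a compact subset of $\{\ell>1\}$. The integrals of
$\max(1,|x|_v)^{-\Re\ell(\bs)}$ over $\bQ_v$ are then bounded independently of $v$. By
Lemma~\ref{lemm:height}(3), $c_v$ is holomorphic and
\begin{equation}\label{eqn:trivial}
|c_v(\bs,a,\xi)|\le\int_{\bQ_v}|\sH_v(\bs,(x,a))|^{-1}\rd x
\le C_1\max(|a|_v,|a|_v^{-1})^{C_1},
\end{equation}
with $C_1\ge1$ independent of $v$, $a$ and $\xi$. Write $a=m/n$ in lowest terms.

\emph{The frequencies.} By Lemma~\ref{lemm:height}(1), $\sH_p(\bs,(x,a))$ is invariant
under translation of $x$ by
$$
Na\,\bZ_p+Na^2\,\bZ_p=(Nm/n^2)\,\bZ_p.
$$
Hence some $c_p$ vanishes identically unless $\xi=kn^2/(Nm)$ for a nonzero integer $k$.
For such $\xi$,
\begin{equation}\label{eqn:freq}
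a\xi=kn/N,\qquad a^2\xi=km/N .
\end{equation}

\emph{The primes.} If $p\nmid Nmnk$, then $\xi$ is a unit at $p$, and
$\sH_p(\bs,(x,a))=\max(1,|x|_p)^{\ell(\bs)}$ by Lemma~\ref{lemm:height}(3). The integral
of $\psi_p(\xi x)$ over $|x|_p=p^j$ is $-1$ for $j=1$ and $0$ for $j\ge2$. So
$c_p=1-p^{-\ell(\bs)}$. There are at most $\log_2|Nmnk|$ other primes, and for them we
use \eqref{eqn:trivial}. Thus $\prod_pc_p$ is holomorphic, and for some $C_2$
$$
\prod_pc_p(\bs,a,\xi)\ll(|k|\,h(a))^{C_2}.
$$

\emph{The real place.} By \eqref{eqn:freq}, one of the operators $a\partial_x$,
$a^2\partial_x$ multiplies $\psi_\infty(\xi x)$ by a scalar of modulus
$2\pi|k|h(a)/N$. Integrate by parts $M$ times with this operator.
Lemma~\ref{lemm:height}(2) and \eqref{eqn:trivial} give
$$
c_\infty(\bs,a,\xi)\ll_M(1+\|\bs\|)^M\,(|k|\,h(a))^{C_1-M}.
$$

Take $M\ge C_1+C_2+3$. Since $\sum_{a\in\bQ^\times}\sum_{k\ne0}(|k|h(a))^{-3}<\infty$,
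the series
\begin{equation}\label{eqn:series}
\sum_{a\in\bQ^\times}\sum_{\xi\in\bQ^\times}\prod_vc_v(\bs,a,\xi)
\end{equation}
converges absolutely to a moderate function on $\Re\ell(\bs)>1$.

By \eqref{eqn:ell}, this half-space contains the tube $\Re(\bs)>\kappa$. For $\bs$ in
that tube and $a\in\bQ^\times$, the function $x\mapsto\sH(\bs,(x,a))^{-1}$ is continuous
and integrable on $\bA$, by Step 1 of Theorem~\ref{theo:constant}. Its periodization
over $\bQ$ converges locally uniformly, by \eqref{eqn:stable} and comparison with the
integral. We have just seen that its Fourier coefficients are summable. So the Poisson
formula applies on each fiber. On summing over $a$, the terms with $\xi=0$ give
$\sZ_0(\bs)$, and therefore \eqref{eqn:series} equals $\sZ_1(\bs)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If all $\Re(z_\iota)>-\delta$, then \eqref{eqn:ell} gives
$\Re\ell(\kappa+\bz)>2-\delta\,\ell(\sum_\iota D_\iota)$, which exceeds $1$ for small
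$\delta$. So (1) and (2) follow from Theorem~\ref{theo:constant} and
Proposition~\ref{prop:error}.

Now put $\bz=(s-1)\kappa$. As all $\kappa_\iota$ are positive, $Q(\bz)$ is a nonzero
multiple of a power of $s-1$. After decreasing $\delta$, (1) shows that $\sZ(s\kappa)$
has no pole in $\Re(s)>1-\delta$ other than $s=1$, and has polynomial growth away from
it. By (2), the pole has order $r$ and leading coefficient $\tau(X)\cX(\kappa)$. This
proves (3).

Finally, we use Landau's Tauberian theorem in the following form (see
\cite[Theorem B]{PTZ}). Let $b_n>0$, and suppose that $f(s)=\sum_nb_n^{-s}$ converges
for $\Re(s)>1$. Suppose also that $(s-1)^rf(s)$ extends to a moderate function on
$\Re(s)>1-\delta$, with value $\Theta\ne0$ at $s=1$. Then, for some $\delta'>0$,
$$
\#\{n\mid b_n\le\sB\}=\sB\,P(\log\sB)+O(\sB^{1-\delta'}),
$$
where $P$ has degree $r-1$ and leading coefficient $\Theta/(r-1)!$. Together with (3),
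this gives (4), after decreasing $\delta$ once more.
\end{proof}

\begin{rema}
In \cite{TT} the metrics are normalized so that $\sH(\bu,\cdot)=1$ on $G(\bQ)$. Then
$\sZ$, like $Q$ and $\cX$, descends to $\Pic(X)_{\bC}$. In these terms, (1) and (2) say
that $\sZ$ is holomorphic over the interior of $-K_X+\Leff(X)$, that it continues to
the tube over a neighborhood of this cone with at most simple poles along the facets,
and that its term of lowest order at $-K_X$ is $\tau(X)\cX$.
\end{rema}

\end{document}
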